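# Probabilistic tapes with loops: rational matrices and equational completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi and Cioffo proved that probabilistic tape diagrams over a category are exactly the stochastic matrices of finitely supported subdistributions of its arrows. They deduced a complete calculus for probabilistic Boolean tapes, which uses a cancellation rule. We extend the matrix theorem to tapes with loops, and we determine exactly which convexly enriched categories satisfy its loop-free form. For Boolean tapes we give a purely equational complete calculus, both with and without loops.

## 1. Previous results

Bonchi and Cioffo [BC] prove the following.

1. For every category $C$, the category $T(C)$ of probabilistic tapes is isomorphic to $\mathrm{StMat}(C^+)$, the free convex biproduct category on $C$. This is their key theorem.
2. Boolean tapes are completely axiomatised by the laws of tapes and of partial Boolean circuits, two equations (T1) and (T2), and the rule (T3): from $p\,s=p\,t$ infer $s=t$.
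3. Joint monicity of the projections is sufficient for convex biproducts ("almost a Fox theorem").

Their tapes have no loops. They propose an extension by uniform traces as future work [BC, §10].

Piedeleu, Torres-Ruiz, Silva and Zanasi [PTSZ] axiomatise loop-free probabilistic Boolean circuits equationally. With conditioning, their calculus captures equality only up to a positive scalar.

With loops, completeness is known over free monoids. Różowski and Silva [RS] axiomatise probabilistic regular expressions using a unique-fixpoint rule with an empty-word side condition. They build on Sokolova and Woracek [SW]. Ésik and Kuich [EK] treat rational series over semirings, where sums are unrestricted.

Theorems A, B and C below strengthen all three results of [BC].

## 2. Definitions and new results

Composition is written from left to right by juxtaposition. Base categories are small.

### Tapes and matrices

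A *pointed convex algebra* (pca) is an algebra for the finite subdistribution monad. It has operations $\sum p_ix_i$ for $p_i\ge0$ with $\sum p_i\le1$, which obey the usual laws for flattening and regrouping. The empty sum is $0$. Such a sum is a function of the $x_i$, but need not be a function of the elements $p_ix_i$. A pca is *cancellative* if $px=py$ with $p>0$ implies $x=y$.

"Enriched" means enriched in pcas. An enriched category is cancellative if its hom-sets are. The free enrichment $C^+$ has as arrows the finite subdistributions of arrows of $C$.

A *convex category* is an enriched category with finite coproducts. Its initial object is also terminal, since the identity of that object is $0$.

Convex categories are the same as symmetric monoidal categories with natural, coherent commutative monoids and co-pcas. One direction is [BC, §3.3]. For the other, use the codiagonals, the zero maps and the splits $p\iota_1+(1-p)\iota_2$; the axioms then reduce to the pca laws.

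Put $\pi_1=[\mathrm{id},0]$ and $\pi_2=[0,\mathrm{id}]$. A convex category is a *convex biproduct category* if, whenever $p_1+p_2\le1$ and $f_i:W\to X_i$, there is a unique $h:W\to X_1\oplus X_2$ with $h\pi_i=p_if_i$.

For an enriched category $A$, let $T(A)$ be the free convex category on $A$. Concretely, it is the tape category of [BC, §5], with added equations saying that $A\to T(A)$ preserves subconvex sums. Its objects are lists $U_1\oplus\dots\oplus U_n$ of objects of $A$. For an ordinary category, $T(C)=T(C^+)$.

An arrow $\bigoplus U_i\to\bigoplus V_j$ of $\mathrm{StMat}(A)$ is an array of pairs $(p_{ij},f_{ij})$, with $f_{ij}:U_i\to V_j$ and $\sum_jp_{ij}\le1$. Arrays with the same entries $p_{ij}f_{ij}$ are identified. The product with $(q_{jk},g_{jk})$ has entries $\sum_jp_{ij}q_{jk}\,f_{ij}g_{jk}$ and weights $\sum_jp_{ij}q_{jk}$.

**Theorem A.**

1. *A convex category is a convex biproduct category if and only if it is cancellative, if and only if its projections are jointly monic.*
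2. *For an enriched category $A$, the following are equivalent:*
   - *(a) $A$ is cancellative;*
   - *(b) multiplication in $\mathrm{StMat}(A)$ is well defined;*
   - *(c) $T(A)$ is a convex biproduct category.*

   *In that case $T(A)\cong\mathrm{StMat}(A)$.*
3. *For arbitrary $A$, the free convex biproduct category on $A$ is $\mathrm{StMat}(A/{\approx})$, where $f\approx g$ means that $pf=pg$ for some $p>0$.*

The key theorem of [BC] is the case $A=C^+$.

Theorem A also corrects two statements in [BC], without affecting the results there about $C^+$. First, projections in a convex biproduct category are always jointly monic, contrary to a remark in §3.3. Second, the construction of §4, stated for all enriched categories, requires cancellativity. It fails for the one-object category with arrows $\{0,1\}$ in which composition and all proper convex combinations are $\min$.

### Loops

A *term* of type $U$ in variables $y_1,\dots,y_m$ is an arrow $U\to V_1\oplus\dots\oplus V_m$. The variable $y_j$ is the $j$-th coprojection, and substitution is postcomposition with a copairing.

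We add an operation taking $f:X\to X\oplus Y$ to $f^\dagger:X\to Y$, also written $\mu x.f$. The tape axioms now range over all terms. We impose the Conway equations:

- **(Fix)** $\mu x.t=t[\mu x.t/x]$.
- **(Nat)** $\mu x$ commutes with substitution for the other variables.
- **(Slide)** $\mu x.s[t/z]=s[(\mu z.t[s/x])/z]$, if $x$ is not in $s$ and $z$ is not in $t$.
- **(Diag)** $\mu z.\mu x.t=\mu x.t[x/z]$.

We use four standard facts about them [BE, H, JSV].

- They are equivalent to the axioms of a trace for $\oplus$.
- They hold for least fixed points of continuous maps.
- They imply *Bekić's identity*: the simultaneous solution of $x=s$, $z=t$ is $x=u:=\mu x.s[\mu z.t/z]$ and $z=(\mu z.t)[u/x]$.
- Every tape is the trace of a loop-free tape. That is, it equals $\alpha[f^\dagger,\mathrm{id}]$ with $\alpha$ and $f$ loop-free.

Note that $\mu x.fx=0$, because by (Nat) it factors through the zero object.

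For an idempotent $c$, consider the equation
$$\mu x.\,c(\tfrac12x+\tfrac12y)=cy.\tag{Retry$_c$}$$
Let $T^\dagger(C)$ be the category of tapes with loops, modulo the Conway equations, (Retry$_{\mathrm{id}}$) at each object of $C$, and uniformity:

- **(Unif)** From $hg=f(h\oplus\mathrm{id})$ infer $hg^\dagger=f^\dagger$.

We also consider one infinitary rule:

- **(Approx)** If for every $\varepsilon\in(0,1)$ there are $u,s',t'$ with $s=(1-\varepsilon)u+\varepsilon s'$ and $t=(1-\varepsilon)u+\varepsilon t'$, infer $s=t$.

A tape $\bigoplus U_i\to\bigoplus V_j$ denotes a matrix whose $i$-th row is a subdistribution on $\bigsqcup_jC(U_i,V_j)$, possibly of infinite support. Matrices multiply by convolution. If $f$ has blocks $M:X\to X$ and $B:X\to Y$, then $f^\dagger$ denotes $\sum_{n\ge0}M^nB$.

Let $\mathrm{Rat}(C)$ be the closure of $\mathrm{StMat}(C^+)$ under composition, $\oplus$ and $\dagger$. It is cancellative, so it is a convex biproduct category by Theorem A.

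Call $C$ *sequential* if, for every finite set $F$ of arrows, there are a set $H$ of arrows and a finite set $D$ of arrows such that:

- $D$ contains the identities of the objects occurring in $F$;
- for composable $b\in D$ and $a\in F$, we have $ba=wb'$ for some $b'\in D$ and some possibly empty path $w$ of arrows of $H$;
- such a pair $(w,b')$ is determined by its composite.

Free categories are sequential: take the edges for $H$ and identities for $D$. So are categories with finite hom-sets: take $H=\varnothing$, and let $D$ consist of all arrows between the objects of $F$.

**Theorem B.**

1. *If $C$ is sequential, denotation is an isomorphism $T^\dagger(C)\cong\mathrm{Rat}(C)$.*
2. *With (Approx) added, it is an isomorphism for every $C$.*
3. *No family of finitary rules that is sound for all $C$ can replace (Approx) in part 2.*

Here a finitary rule is an implication, with finitely many premises, between equations built from arrow variables and the tape and loop operations.

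The iteration $e^{[p]}$ of [RS] is the loop $\mu x.(p\,ex+(1-p)y)$. So part 1 includes the tape calculus for probabilistic regular expressions anticipated in [BC], and it needs no empty-word condition.

### Boolean tapes

Let $\mathrm{Par}_2$ be the category of partial functions between the sets $\{0,1\}^n$. By [BC, §7], it is presented by the finite monoidal theory of partial Boolean circuits. So Boolean tapes modulo that theory form $T(\mathrm{Par}_2)$.

Boolean tapes denote substochastic real matrices, with loops again interpreted by $\sum M^nB$. Let $\mathrm{Sub}_2$ be the enriched category of substochastic matrices between the sets $\{0,1\}^n$. Write $\|M\|$ for the largest row sum of $M$.

Equational derivations are closed under composition, $\oplus$, $\dagger$ when present, and the whiskerings $U\otimes-$ and $-\otimes U$, which commute with $\dagger$. The tensor of tapes is defined from these operations [BC, §6].

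Let $\bot$ be the nowhere-defined map from the singleton to $\{0,1\}$, and let $k_0,k_1$ be the constant maps on $\{0,1\}$. Consider the equations
$$\bot=0,\tag{Fail}$$
$$\tfrac12\mathrm{id}+\tfrac12\mathrm{not}=\tfrac12k_0+\tfrac12k_1.\tag{Pad}$$
The first is (T1). The second is the one-time-pad identity on one bit.

**Theorem C.**

1. *Two loop-free Boolean tapes have the same denotation if and only if they are equal by (Fail) and (Pad). The denotable block matrices $(M_{ij})$ are exactly those with $\sum_j\|M_{ij}\|\le1$ for all $i$.*
2. *The calculus of [BC] is incomplete if (T3) is simply omitted.*
3. *Two Boolean tapes with loops have the same denotation if and only if they are equal by (Fail), (Pad), the Conway equations, and (Retry$_c$) for partial identities $c$.*

Part 3 uses no cancellation, uniformity, induction or unique-fixpoint rule.

## 3. Proof of Theorem A

**Part 1.** A mediating arrow always exists, namely $p_1f_1\iota_1+p_2f_2\iota_2$. So joint monicity gives convex biproducts.

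Suppose there are convex biproducts and $\frac12f=\frac12g$. The arrows $\frac12f\iota_1+\frac12f\iota_2$ and $\frac12g\iota_1+\frac12g\iota_2$ both have projections $(\frac12f,\frac12f)$, so they are equal. Composing with the codiagonal gives $f=g$. If $pf=pg$, then $2^{-k}f=2^{-k}g$ for large $k$, and repeating the argument gives $f=g$.

Finally, suppose the category is cancellative. Checking on the two coprojections shows that
$$\tfrac12\mathrm{id}_{X_1\oplus X_2}=\tfrac12\pi_1\iota_1+\tfrac12\pi_2\iota_2 .$$
Thus $h\pi_1$ and $h\pi_2$ determine $\frac12h$, and hence $h$.

**Lemma 1.** *Let $A$ be any enriched category and let $U,V_j$ be objects of $A$. Every tape $U\to\bigoplus V_j$ has the form $\sum_jp_jf_jy_j$ with $f_j$ in $A$. The functor $A\to T(A)$ is full and faithful.*

*Proof.* Consider the tapes whose restriction to each summand is a subconvex sum of terms $fy_j$. They include the generators and are closed under composition and $\oplus$. Grouping terms by $j$ gives the stated form, and fullness follows.

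The category of pcas is itself convex: it has coproducts, and pointwise subconvex sums of homomorphisms are homomorphisms. So the enriched functor $A(U,-)$ extends to $T(A)$. Evaluating at $\mathrm{id}_U$ recovers $f:U\to V$ from its tape, which proves faithfulness. ∎

**Part 2.** Send an array to the tape $t$ with $\iota_it=\sum_jp_{ij}f_{ij}y_j$. This map takes products to composites, and it is surjective by Lemma 1. Since $\iota_it\pi_j=p_{ij}f_{ij}$, Lemma 1 also shows that the tape determines the entries.

Assume (a), and suppose $p_jf_j=q_jg_j$ for all $j$. Let $(r_j,h_j)$ be whichever of $(p_j,f_j)$ and $(q_j,g_j)$ has the smaller weight. If $p_j=0$, then $r_j=0$. Otherwise, cancelling $p_j$ gives $f_j=(r_j/p_j)h_j$. The same holds for $q_j$ and $g_j$. Hence
$$\sum p_jf_jy_j=\sum r_jh_jy_j=\sum q_jg_jy_j .$$
So the entries determine the tape. This proves (b) and the isomorphism. It also shows, entry by entry, that $T(A)$ is cancellative, which gives (c) by part 1.

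Conversely, (c) implies (a) by part 1 and Lemma 1.

Assume (b), and let $\frac12f=\frac12g$. The rows $((\frac12,f),(\frac12,f))$ and $((\frac12,g),(\frac12,g))$ are identified. Their products with the codiagonal are $f$ and $g$, so $f=g$. As in part 1, this gives (a).

**Part 3.** If $pf=pg$, the same holds for every smaller $p$. Multiplication by $p$ commutes with composition and subconvex sums. So $\approx$ is an enriched congruence, and its quotient is cancellative by definition. By part 1, every enriched functor into a convex biproduct category factors through this quotient. Part 2 and the universal property of $T(A/{\approx})$ finish the proof. ∎

## 4. Proof of Theorem B

The Conway equations are sound because $\dagger$ is a least fixed point, and (Retry$_c$) is a geometric series. For (Unif), the equations $hM'=Mh$ and $hB'=B$ give $hM'^nB'=M^nB$. The premises of (Approx) force corresponding rows to be within $2\varepsilon$ in $\ell^1$.

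Denotation is surjective onto $\mathrm{Rat}(C)$ by definition. So parts 1 and 2 reduce to completeness for tapes $U\to Y$ with $U$ an object of $C$.

The next lemma uses only the Conway equations.

**Lemma 2.** *If $c$ is idempotent and (Retry$_c$) holds, then $\mu x.c(px+(1-p)y)=cy$ for all $0\le p<1$.*

*Proof.* Write the left side as $s_py$. By (Nat), $\mu x.c(px+(1-p)t)=s_pt$ when $x$ is not in $t$. Taking $t=cy$ gives $s_pc=s_p$.

If $1-r=(1-p)(1-q)$, then (Diag) gives
$$s_ry=\mu z.\,s_p(qz+(1-q)y).$$
When $s_p=c$, this says that $s_r=s_q$. By induction, $s_r=c$ for $r=1-2^{-k}$, $k\ge1$.

Given $p$, choose such an $r\ge p$. Applying (Fix) to the display yields $c=s_p(qc+(1-q)\mathrm{id})=s_p$. ∎

A *system* is a loop-free tape $f:X\to X\oplus Y$. We write it as equations $x_i=t_i$, one for each summand (*state*) of $X$. Each $t_i$ is a subconvex sum of terms $ax_j$ and $ay_k$, with $a$ in $C$.

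The *solution* at $i$ is $\iota_if^\dagger$. Let $\ell_i$ be its denotation and $m_i$ the total mass of $\ell_i$.

Every tape $\alpha[f^\dagger,\mathrm{id}]$ with domain $U$ is a solution: add a fresh equation $x_0=\alpha$ and use Bekić's identity. Two systems can be combined by disjoint union. It therefore suffices to prove:

$(*)$ *States of the same type in one system have equal solutions if they have equal denotations.*

The next lemma is the usual Doob transform.

**Lemma 3.** *In proving $(*)$, we may assume that every $m_i$ is $1$. The reduction only deletes states and changes coefficients.*

*Proof.* Delete the states of mass $0$. In the equation of each remaining state $i$, replace the coefficient $p$ of $ax_j$ by $pm_j/m_i$, and the coefficient $p$ of $ay_k$ by $p/m_i$. The fixed-point equation for the masses shows that the new coefficients sum to $1$. Call the new system $f'$.

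Let $h$ send $x_i$ to $m_ix_i'$, or to $0$ if $m_i=0$. Then $hf'=f(h\oplus\mathrm{id})$, so $f^\dagger=hf'^\dagger$ by (Unif). In particular, all states of $f'$ have mass $1$.

Two states with equal denotations have the same mass $m$. If $m=0$, both solutions are $0$. Otherwise, both are $m$ times solutions of $f'$ with equal denotations. ∎

### Part 1 for free categories

Introduce fresh states to break paths into edges. By Bekić's identity, this preserves the old solutions. All summands now have the form $x_j$, $ax_j$ or $y_k$, where $a$ is an edge.

Next we remove the summands $x_j$. Rename those occurrences $x_j'$. By (Diag), we may first solve for the primed variables, and by Bekić's identity we may do so one at a time. The equation $x_j'=px_j'+(1-p)t$ has solution $t$ if $p<1$, by Lemma 2, and solution $0$ if $p=1$. Primed variables never occur behind an edge, so substitution preserves the shape of the summands.

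After applying Lemma 3, we have a system $f$ of the form
$$x_i=\sum_{a,j}M_a(i,j)\,ax_j+\sum_kB(i,k)\,y_k$$
in which all masses are $1$.

We now use the simulation method of [EM, SW]; normalisation makes it short. For each state type $U$, let $\Pi_U$ be the set of pairs $(u,v)$ of probability vectors on the states of type $U$ such that
$$\sum u_i\ell_i=\sum v_i\ell_i .$$
This is the intersection of a product of two simplices with a linear subspace, so it is a polytope.

Let $z=(u,v)$ be a vertex of $\Pi_U$. Evaluating the displayed equality on empty paths gives $uB=vB$. Evaluating it on paths that begin with an edge $a:U\to V$ gives
$$\sum_j(uM_a)_j\ell_j=\sum_j(vM_a)_j\ell_j .$$
Since all masses are $1$, the vectors $uM_a$ and $vM_a$ have the same sum $\lambda_a$. Therefore
$$(uM_a,vM_a)=\sum_{z'}N_a(z,z')\,z',$$
where $z'$ ranges over the vertices of $\Pi_V$, and the coefficients are nonnegative with sum $\lambda_a$.

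Define a system $g$, with one state for each vertex, by
$$x_z=\sum_{a,z'}N_a(z,z')\,ax_{z'}+\sum_k(uB)_k\,y_k .$$
The coefficients in each equation sum to $1$. Let $h_1$ send $x_z$ to $\sum u_ix_i$, and let $h_2$ send it to $\sum v_ix_i$. By construction, $h_rf=g(h_r\oplus\mathrm{id})$ for $r=1,2$. Hence
$$h_1f^\dagger=g^\dagger=h_2f^\dagger .$$
If $\ell_i=\ell_j$, the pair of point masses $(\delta_i,\delta_j)$ is a vertex. The last equation at that vertex is $(*)$.

### Part 1 for sequential categories

Given a system $f$, choose $H$ and $D$ for its arrows together with the identities of its state and output types. We build a system $f'$ over the free category $H^*$ on the graph $H$.

Its states are the pairs $(b,i)$ with $b\in D$ ending at the type of $x_i$. Its outputs are the analogous pairs $(b,k)$. The type of a pair is the domain of $b$.

For each summand $p\,ax_j$ in equation $i$, write $ba=wb'$ and put the summand $p\,wx_{(b',j)}$ in equation $(b,i)$. Treat output summands in the same way.

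Let $\Phi:T^\dagger(H^*)\to T^\dagger(C)$ evaluate paths. Let $h$ send $x_{(b,i)}$ to $bx_i$, and let $o$ send $y_{(b,k)}$ to $by_k$. Then $hf=\Phi(f')(h\oplus o)$. By (Unif) and (Nat),
$$\iota_if^\dagger=\Phi\big(\iota_{(\mathrm{id},i)}f'^\dagger\big)\,o .$$
Thus $\ell_i$ is the image of the denotation of $(\mathrm{id},i)$ under the map $(w,(b,k))\mapsto(wb,k)$, which is injective.

So if $\ell_i=\ell_j$, the states $(\mathrm{id},i)$ and $(\mathrm{id},j)$ have equal denotations. By the free case they have equal solutions, and the display gives $(*)$.

### Part 2

By Lemma 3, let $s$ and $t$ be solutions with the same denotation $\ell$ of mass $1$.

Unfold $s$ by (Fix) $n$ times. The result is a single subconvex sum containing the summands $d_n(a,k)\,ay_k$, where $d_n$ records the runs that exit within $n$ steps. The $d_n$ are finitely supported and increase to $\ell$. Define $e_n$ likewise for $t$.

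By monotone convergence, $\min(d_n,e_n)$ has mass at least $1-\varepsilon$ for large $n$. Let $u$ be the loop-free tape given by its normalisation. Regrouping gives $s=(1-\varepsilon)u+\varepsilon s'$ and $t=(1-\varepsilon)u+\varepsilon t'$. So (Approx) gives $s=t$.

### Part 3

This is a compactness argument. For $n\le\infty$, let
$$C_n=\langle a,b,c,d\mid ad^kb=ad^kc\ \ (k<n)\rangle ,$$
viewed as a one-object category. Define $L$ by $Ly=\mu x.(\frac12dx+\frac12y)$.

The tapes $aLb$ and $aLc$ have the same denotation over $C_\infty$. They differ over $C_n$ for finite $n$, because no relation applies to the word $ad^nb$.

A finite derivation over $C_\infty$ uses finitely many elements and finitely many entries of the multiplication table. Represent these elements by words. The required entries then hold in some $C_n$ with $n$ finite, so the derivation lifts to $C_n$. By soundness, $aLb=aLc$ has no finite derivation. ∎

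## 5. Proof of Theorem C, parts 1 and 2

All the axioms in Theorem C are sound by direct evaluation.

**Part 1.** Regard a partial function $U\to V$ as a function $U\to V\cup\{\bot\}$. Every nowhere-defined function factors through $\bot$, so it equals $0$ by (Fail). Hence each arrow of $\mathrm{Par}_2^+$ is provably equal to a probability distribution $d$ on such functions. Its matrix records exactly the marginals of $d$ at the points of $U$.

Fix functions $f,g$ and a point $u\in U$. Whisker (Pad) by $U$. Precompose with the map that sends $u$ to $(u,1)$ and every other $v$ to $(v,0)$. Postcompose with the partial function $(v,0)\mapsto f(v)$, $(v,1)\mapsto g(v)$. The result is
$$\tfrac12f[u\mapsto g(u)]+\tfrac12g[u\mapsto f(u)]=\tfrac12f+\tfrac12g .$$
These are the familiar exchange moves for tables with fixed marginals [DS]. They give
$$d=\sum_{f,g}d(f)d(g)\big(\tfrac12f+\tfrac12g\big)=\sum_{f,g}d(f)d(g)\;f[u\mapsto g(u)].$$
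The right side is $d$ with the coordinate $u$ resampled independently. Doing this for each $u$ proves that $d$ equals the product of its marginals. So arrows of $\mathrm{Par}_2^+$ with the same matrix are provably equal.

Product distributions realise every matrix in $\mathrm{Sub}_2$. We therefore obtain a full functor, identical on objects, from $T(\mathrm{Sub}_2)$ to Boolean tapes modulo (Fail) and (Pad).

Since $\mathrm{Sub}_2$ is cancellative, Theorem A shows that an arrow of $T(\mathrm{Sub}_2)$ is determined by its blocks. This proves completeness. The possible blocks are $p_{ij}f_{ij}$ with $\|f_{ij}\|\le1$ and $\sum_jp_{ij}\le1$, which is the stated norm condition.

**Part 2.** For parallel arrows of $\mathrm{Par}_2^+$, write $d\simeq e$ if $d=e$, or if they have the same matrix and that matrix has norm less than $1$.

Having norm less than $1$ is preserved by whiskering, by composition with any arrow, and by proper convex combination with any arrow. So $\simeq$ is an enriched congruence preserved by whiskering. The kernel of
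$$T(\mathrm{Par}_2^+)\to T(\mathrm{Par}_2^+/{\simeq})$$
is therefore closed under composition, $\oplus$ and $\otimes$.

This kernel contains (T1), whose sides denote $0$. It also contains (T2), whose sides are arrows $\{0,1\}\to\{0,1\}$ denoting $\frac12\mathrm{id}$.

The sides of (Pad) are distinct distributions whose matrix has norm $1$. By Lemma 1, the kernel does not identify them. So (Pad) is valid but cannot be derived without (T3). ∎

## 6. Proof of Theorem C, part 3

By part 1, it suffices to show that every tape provably equals a loop-free one. The usual state elimination is unavailable, because tapes cannot branch deterministically on data: the bijection $\{0,1\}\to1\oplus1$ violates the norm condition. We instead bound each loop by a matrix and then cancel.

Throughout, equality means provable equality. By part 1 and soundness, we may identify loop-free tapes $U\to U$ with matrices in $\mathrm{Sub}_2$.

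### A cancellation lemma

In a pca, write $a\preceq b$ if $b=\varepsilon a+(1-\varepsilon)a'$ for some $a'$ and some $\varepsilon\in(0,1]$. This is a preorder, and composition on either side preserves it.

The following lemma is a variant of the cancellativity of open barycentric algebras [RoS].

**Lemma 4.** *In any pca, suppose that $p<1$, that $pw+(1-p)a=pw+(1-p)b$, and that $w\preceq a$ and $w\preceq b$. Then $a=b$.*

*Proof.* Write $a=\varepsilon w+(1-\varepsilon)a'$. For every $n\ge1$,
$$a=\tfrac\varepsilon2w+\tfrac{1-\varepsilon}2a'+\sum_{k=1}^n\tfrac1{2n}a .$$
Choose $n$ so large that $\theta=1/(2n(1-p))$ satisfies $\theta p\le\varepsilon/2$.

Any one summand $\frac1{2n}a$ can be grouped with part of the first summand to form $\theta(pw+(1-p)a)$. It can therefore be replaced by $\frac1{2n}b$, leaving the weight of $w$ unchanged.

After $n$ replacements we get $a=\frac12a+\frac12b$. By symmetry, $b=\frac12a+\frac12b$. ∎

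### Three loop identities

For $f:U\to U$ and $0\le p<1$, define $L_p(f):U\to U$ by
$$L_p(f)\,y=\mu x.(p\,fx+(1-p)y).$$
By (Nat), $y$ may be replaced by any term not containing $x$.

**Lemma 5.**

- *(a) If $L=L_p(f)$, then $L=p\,fL+(1-p)\mathrm{id}=p\,Lf+(1-p)\mathrm{id}$.*
- *(b) Let $0<p\le r<1$ and $1-r=(1-p)(1-q)$. Put $m=\frac prf+(1-\frac pr)g$ and $h=L_p(f)$. Then $L_r(m)=L_q(hg)\,h$ and $h\preceq L_r(m)$.*
- *(c) If $ba=c$ is a partial identity and $cb=b$, then $L_p(ab)=p\,ab+(1-p)\mathrm{id}$.*

*Proof.* (a) The first equality is (Fix). The second follows because (Slide) gives
$$fLy=\mu x.f(px+(1-p)y)=Lfy .$$

(b) By (Diag),
$$L_r(m)y=\mu z.\mu x.\big(p\,fx+(1-p)(q\,gz+(1-q)y)\big)=\mu z.\big(q\,hgz+(1-q)hy\big).$$
This is $L_q(hg)hy$. One unfolding shows that $h\preceq L_r(m)$.

(c) By (Slide), $L_p(ab)y=p\,at+(1-p)y$, where
$$t=\mu z.\,b(p\,az+(1-p)y)=\mu z.\,c(pz+(1-p)by).$$
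Lemma 2 gives $t=cby=by$. ∎

### Eliminating one loop

**Proposition 6.** *For every $f\in\mathrm{Sub}_2(U,U)$ and $p<1$, the tape $L_p(f)$ is provably loop-free.*

*Proof.* Put $\Omega=U\cup\{\bot\}$ and $N=|\Omega|$. View substochastic matrices on $U$ as stochastic matrices on $\Omega$ in which $\bot$ is absorbing. This preserves products and convex combinations. For such matrices, $\operatorname{supp}f\subseteq\operatorname{supp}g$ implies $f\preceq g$.

The denotation of $L_p(f)$ is
$$Z_p(f)=(1-p)\sum_{n\ge0}p^nf^n .$$
For $p>0$, its support is the reflexive transitive closure $R(f)$ of $\operatorname{supp}f$. If $L_p(f)$ is provably loop-free, it equals $Z_p(f)$ by soundness. The case $p=0$ follows from (Fix).

Let $R$ be a preorder on $\Omega$ in which $\bot$ leads only to itself. Let $E_R$ be the set of our matrices with support in $R$. It is closed under products, convex combinations and each $Z_p$.

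We prove the proposition for all $f\in E_R$ by induction on $|R|$. If $R$ is the diagonal, then $f=\mathrm{id}$ and Lemma 2 applies. So assume that $R$ is not the diagonal.

Call $i$ *recurrent* if $iRj$ implies $jRi$, and *transient* otherwise. Every state leads to a recurrent state, and recurrent states lead only within their own equivalence class.

Let $R'$ consist of the diagonal and the pairs in $R$ whose two states are both transient. Then $R'$ is a preorder strictly contained in $R$.

*Step 1: a family of removable loops.* Let $e\in E_R$ have as its $i$-th row the uniform distribution on the recurrent states reachable from $i$. Choose a representative of each recurrent class, and define two matrices:

- $a$ sends $i$ to the representative of the class $K$ with probability $\sum_{j\in K}e(i,j)$;
- $b$ sends each representative to the uniform distribution on its class, and every other state to $\bot$.

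Then $ab=e$. Moreover, $c=ba$ is the partial identity on the representatives, and $cb=b$.

Every $h\in E_{R'}$ fixes the recurrent states, so $bh=b$ and $b(ha)=c$. By Lemma 5(c) applied to $ha$ and $b$, the tape $L_q(he)$ is loop-free for all $h\in E_{R'}$ and $q<1$.

*Step 2: a bound for small $p$.* Let $f\in E_R$ and $0<p\le\delta:=1/(3N)$. By induction, we may assume that $R(f)=R$. Write $\Lambda=L_p(f)$ and $Z=Z_p(f)$.

Obtain $g\in E_{R'}$ from $f$ by moving, within each row, all mass outside $R'$ to the diagonal. Put $m=\frac12g+\frac12e$.

By induction, $h=L_{1/3}(g)$ is loop-free, so it lies in $E_{R'}$. By Lemma 5(b) and Step 1,
$$L_{2/3}(m)=L_{1/2}(he)\,h$$
is loop-free. It therefore lies in $E_R$.

We claim that $m\ge f/(2N)$ entrywise. Suppose $f(i,j)>0$. If $j$ is recurrent, then $e(i,j)\ge1/N$. If $j$ is transient, then so is $i$, and $g(i,j)\ge f(i,j)$. This proves the claim.

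Since $3p/2\le1/(2N)$, we can write $m=\frac{3p}2f+(1-\frac{3p}2)f'$ with $f'\in E_R$. Lemma 5(b) now gives
$$\Lambda\preceq L_{2/3}(m)\preceq Z,$$
where the last step holds because $Z$ has support $R$.

*Step 3: cancellation.* Unfolding $N$ times gives
$$\Lambda=\sum_{n<N}(1-p)p^nf^n+p^Nf^N\Lambda .$$
The first sum, once normalised, has support $R$. Hence $Z\preceq\Lambda$.

Put $w=\Lambda fZ$. Then
$$w\preceq ZfZ\preceq Z\preceq\Lambda .$$
The matrix identity $Z=p\,fZ+(1-p)\mathrm{id}$ and Lemma 5(a) give
$$pw+(1-p)\Lambda=\Lambda Z=pw+(1-p)Z .$$
By Lemma 4, $\Lambda=Z$. So $L_p(f)$ is loop-free for all $f\in E_R$ and $p\le\delta$.

*Step 4: all parameters.* Let $r>\delta$. Lemma 5(b) with $g=f$ gives
$$L_r(f)=L_q(hf)\,h,\qquad h=L_\delta(f)\in E_R,\qquad 1-q=\frac{1-r}{1-\delta}.$$
The new body $hf$ lies in $E_R$, and the exit probability has grown by the fixed factor $1/(1-\delta)$. After finitely many repetitions the parameter is at most $\delta$, and Step 3 applies. ∎

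### Conclusion of the proof

Remove loops from the inside out. By Bekić's identity, it suffices to treat $\mu x.t$, where $t$ is loop-free and $x$ has type $\{0,1\}^n$.

By Lemma 1, $t=p\,fx+(1-p)u$, with $u$ loop-free and not containing $x$. If $p=1$, the loop is $0$. Otherwise it is $L_p(f)u$, which is loop-free by Proposition 6. Part 1 now gives completeness. ∎

## 7. An open case

For string diagrams over an arbitrary monoidal signature, Theorem B gives completeness with (Approx). We do not know whether finitary rules suffice in that case. The counterexample in Theorem B(3) uses infinitely many relations and does not settle it.
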